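\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\real}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\RI}{\mathcal{R}^{I}}
\newcommand{\RO}{\mathcal{R}^{O}}
\DeclareMathOperator*{\argmin}{argmin}

\title{The Price of an Unknown Distance in\\ Convex Composite Bi-Level Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which simultaneous rates a first-order method can guarantee for convex composite bi-level problems when, like FISTA, it is not told the distance $R$ from its starting point to a solution. An inner rate $O(1/k^{a})$ and an outer rate $O(1/k^{b})$, with an outer constant growing like $R^{2p}$, can be achieved together if and only if $b\le 2$ and $a+b/p\le 2$. Hence, with constants of FISTA type ($p=1$), the best common rate is $1/k$. Moreover, an $O(1/k^{2})$ inner guarantee excludes every vanishing outer guarantee. These lower bounds hold for randomized methods on least squares problems. The matching upper bounds come from the Adaptive Bi-level Proximal Gradient (ABi-PG) algorithm, a version of FISTA that backtracks on the regularization parameter. Without compactness or error bounds, ABi-PG also attains the outer rate $O(1/k^{2})$ together with the inner rate $O(\log^{2+\nu}k/k^{2})$, for any $\nu>0$. Finally, we characterize all attainable pairs of bounds up to a logarithmic factor in the number of oracle calls.
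\end{abstract}

\section{Introduction}
A simple bi-level problem asks for the best point, according to one convex criterion, among the minimizers of another. We study the model in which both criteria are composite. The \emph{outer} problem is
\begin{equation}\label{OP}\tag{OP}
\min_{x\in X^{*}}\left\{\omega(x):=\sigma(x)+\psi(x)\right\},
\end{equation}
and its feasible set $X^{*}$ consists of the solutions of the \emph{inner} problem
\begin{equation}\label{P}\tag{P}
\min_{x\in\real^{n}}\left\{\varphi(x):=f(x)+g(x)\right\}.
\end{equation}
Here $g$ and $\psi$ are closed and convex, and $f$ and $\sigma$ are convex with Lipschitz gradients whose constants sum to $\beta$. Given a starting point $x^{0}$, let $x'$ be the point nearest to it in the solution set $X'$ of \eqref{OP}. The goal is to bound from above, at the same point $x$, the two gaps
\[
\Phi(x):=\varphi(x)-\varphi(x')\ge 0\qquad\text{and}\qquad\Omega(x):=\omega(x)-\omega(x').
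\]
The bounds involve two parameters that the algorithm does not know:
\begin{equation}\label{param}
r:=\frac{\beta}{2}\norm{x^{0}-x'}^{2}\qquad\text{and}\qquad\Delta:=\omega(x')-\inf_{x\in\real^{n}}\omega(x).
\end{equation}

For a single composite objective, FISTA \cite{BT09} has error at most $4r/k^{2}$. Merchav, Sabach and Teboulle \cite{MST} posed the challenge of finding a comparably fast method for \eqref{OP}, in a setting without compactness. Their algorithm FBi-PG applies FISTA to $\varphi+\alpha\omega$ with $\alpha$ decaying like $k^{-\gamma}$. For $0<\gamma<2$ it has the inner rate $k^{-\gamma}$ and the best iterate outer rate $k^{-(2-\gamma)}$, with constants linear in $r$ and $\Delta$. For $\gamma>2$ it has the inner rate $k^{-2}$, and they leave open whether this rate can be accompanied by an outer one.
\medskip

We answer both questions by describing what is attainable. Let $a,b>0$ and $p\ge 1$. Our main result, Theorem \ref{T:Exponents}, states that some first-order method guarantees
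\begin{equation}\label{target}
\Phi(x^{k})\le\frac{C(1+r+\Delta)}{k^{a}}\qquad\text{and}\qquad\Omega(x^{k})\le\frac{C(1+r+\Delta)^{p}}{k^{b}}
\end{equation}
after $k$ oracle calls, for all problems and all $k$, \emph{if and only if}
\begin{equation}\label{region}
b\le 2\qquad\text{and}\qquad a+\frac{b}{p}\le 2.
\end{equation}
For $p=1$ this reads $a+b\le 2$. Thus the trade-off found for FBi-PG binds every first-order method, and the FISTA guarantee has no literal bi-level analogue. At the same time, \eqref{region} shows that the barrier $1/k$ can be crossed, and at what cost: the best common rate is $k^{-2p/(p+1)}$. The two levels also play different roles. The exact rate $1/k^{2}$ is available at the outer level, with only a logarithmic loss at the inner level (Theorem \ref{T:Fast}). At the inner level it rules out any vanishing outer bound, whatever its dependence on $r$ and $\Delta$ (Theorem \ref{T:NoFast}).
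\medskip

As usual in oracle complexity, the lower bounds concern guarantees that are uniform in the dimension, and the hard problem depends on $k$. We do not determine the best logarithmic factor in Theorem \ref{T:Fast}.
\medskip

\noindent\textbf{Literature.}
Following \cite{MST}, we call a method \emph{direct} if it only takes proximal gradient steps, and \emph{nested} if it solves auxiliary optimization problems along the way. Direct methods with a vanishing regularization parameter go back to \cite{S07}. A trade-off between the two rates appears throughout their analysis \cite{MS23,MST,ST25,BCCH25}. Shtern and Taiwo \cite{ST25} suggest, on the basis of their upper bounds, that the fast inner rate of FBi-PG cannot be combined with an outer rate without further assumptions. For general convex outer objectives, the best complexity of regularization methods for accuracy $\epsilon$ at both levels is $\tilde O(\epsilon^{-1})$; see the recent comparison in \cite[Table 1]{SSJ26}. Better bounds there rely on an error bound or on strong convexity. Theorem \ref{T:Fast} gives $\tilde O(\epsilon^{-1/2})$ with neither.
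\medskip

The nested root-finding methods of \cite{WSJ24,ZCXZ24,JSSW} already reach $\tilde O(\epsilon^{-1/2})$. They take $\epsilon$ as an input. The first needs proximal mappings restricted to level sets of $\omega$, and the other two need a compact domain and a bound on its diameter. Our results show what is necessarily lost when no such bound is available.
\medskip

The closest lower bounds are those of Zhang, Chen, Xu and Zhang \cite{ZCXZ24}. They show that zero-respecting methods cannot control $|\Omega|$. For the one-sided gap used here, their lower bounds are the single-level ones, and we know of no earlier lower bound that couples the two rates. The cost of an unknown distance has been studied in stochastic single-level optimization, where Carmon and Hinder \cite{CH24} show that it is logarithmic if the Lipschitz constant is known. Here it is polynomial, although the oracle is exact.
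\medskip

Section \ref{S:Algo} presents ABi-PG, and Section \ref{S:Rates} proves its simultaneous rates. Section \ref{S:Opt} contains the lower bound, the characterization \eqref{region}, and its extension to bounds of arbitrary form. Two proofs are deferred to the appendices.

\section{The ABi Proximal Gradient Algorithm}\label{S:Algo}

\subsection{Motivation and Obstacles}
For a fixed $\alpha\in(0,1]$, running $k$ steps of FISTA on $\varphi+\alpha\omega$ gives
\begin{equation}\label{fixed}
\Phi(x^{k})+\alpha\Omega(x^{k})\le\frac{4r}{k^{2}}.
\end{equation}
Since $\Omega\ge-\Delta$ and $\Phi\ge 0$, it follows that
\begin{equation}\label{fixed2}
\Phi(x^{k})\le\frac{4r}{k^{2}}+\alpha\Delta\qquad\text{and}\qquad\Omega(x^{k})\le\frac{4r}{\alpha k^{2}}.
\end{equation}
Passing to \eqref{fixed2} discards information. If the inner gap is several times larger than $4r/k^{2}$, then \eqref{fixed} forces the outer gap to be \emph{negative}, and of size at least a multiple of $r/(\alpha k^{2})$. This is the order of the outer error that may be incurred with the parameter $\alpha/2$. So we can halve $\alpha$ whenever the inner gap is too large, keep the offending point, and average it with later iterates to cancel their outer error.
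\medskip

There are three obstacles. First, $\Phi$ cannot be evaluated. As in \cite{CJHM24}, we estimate $\min\varphi$ by an accelerated run on \eqref{P}. Second, halving $\alpha$ must not destroy the progress made so far. We achieve this by moving the auxiliary FISTA point halfway to $x^{0}$, a device known as stabilization in online mirror descent \cite{FHPF22}. Third, ``too large'' refers to the unknown $r$. We therefore test against thresholds whose increments grow, so that they eventually dominate $r$. Fast growth harms the inner rate, and slow growth harms the outer constant. Section \ref{S:Opt} shows that no method can escape this last choice.

\subsection{Standing Assumption and the ABi-PG Algorithm}
We work in the setting of \cite{MST}.
\begin{assumption}\label{A}
The data of \eqref{OP} and \eqref{P} satisfy the following.
\begin{itemize}
\item[(i)] $f,\sigma:\real^{n}\to\real$ are convex, and their gradients are Lipschitz with known constants $\beta_{f},\beta_{\sigma}>0$. We put $\beta=\beta_{f}+\beta_{\sigma}$.
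\item[(ii)] $g,\psi:\real^{n}\to(-\infty,\infty]$ are proper, closed and convex.
\item[(iii)] Problem \eqref{OP} has a solution with finite value, and $\omega$ is bounded below.
\end{itemize}
\end{assumption}

Let $t_{0}=1$ and $t_{k+1}=\big(1+\sqrt{1+4t_{k}^{2}}\big)/2$. Put $A_{0}=0$ and $A_{k+1}=t_{k}^{2}$. Then $A_{k}=t_{k}^{2}-t_{k}$. By induction $(k+2)/2\le t_{k}\le k+1$, and hence
\begin{equation}\label{Ak}
k^{2}/4\le A_{k}\le k^{2}.
\end{equation}
For $\alpha\in[0,1]$, the $k$-th FISTA step on $F_{\alpha}:=\varphi+\alpha\omega$ is the map $T_{k}^{\alpha}(x,z)=(x^{+},z^{+})$ given by
\begin{align*}
y&=(1-t_{k}^{-1})x+t_{k}^{-1}z,\\
x^{+}&=\argmin_{u}\Big\{g(u)+\alpha\psi(u)+\langle\nabla f(y)+\alpha\nabla\sigma(y),u\rangle+\frac{\beta}{2}\norm{u-y}^{2}\Big\},\\
z^{+}&=z+t_{k}(x^{+}-y).
\end{align*}
Throughout, a term with coefficient zero is omitted, even if it is infinite.
\medskip

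The algorithm is specified by \emph{thresholds} $0=B_{-1}<B_{0}<B_{1}<\cdots$. For each \emph{level} $j\ge 0$ we write
\[
\alpha_{j}:=2^{-j},\qquad\delta_{j}:=B_{j}-B_{j-1},\qquad\kappa_{j}:=B_{j}/\delta_{j}\ge 1.
\]

\begin{center}\fbox{\parbox{0.94\textwidth}{
\textbf{Adaptive Bi-level Proximal Gradient}\smallskip

\textbf{Input:} thresholds with $\delta_{j}\to\infty$, and $x^{0}\in\real^{n}$.

\textbf{Initialization:} $z^{0}=u^{0}=w^{0}=v=x^{0}$, $\mu=0$ and $j=0$.

\textbf{General Step} ($k=0,1,2,\ldots$):
\begin{enumerate}
\item $(u^{k+1},w^{k+1})=T_{k}^{0}(u^{k},w^{k})$.
\item $(x^{+},z^{+})=T_{k}^{\alpha_{j}}(x^{k},z^{k})$ and $s=A_{k+1}\big(\varphi(x^{+})-\varphi(u^{k+1})\big)$.
\item If $s>B_{j}$, \emph{reject} the trial: set, in this order,
\[
v\leftarrow x^{+},\qquad\mu\leftarrow 4\kappa_{j}A_{k+1}B_{j}/s,\qquad z^{k}\leftarrow(z^{k}+x^{0})/2,\qquad j\leftarrow j+1,
\]
and return to Step 2.
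\item Otherwise \emph{accept} it: set $(x^{k+1},z^{k+1})=(x^{+},z^{+})$ and report
\[
\hat x^{k+1}=\frac{A_{k+1}x^{k+1}+\mu v}{A_{k+1}+\mu}.
\]
\end{enumerate}}}\end{center}

Let $j_{k}$ denote the level at which $x^{k}$ is accepted. It equals the total number of rejections up to that moment. Table \ref{tab} collects the results.

\begin{table}[h]\centering
\begin{tabular}{lllll}\hline
Method & Inner & Outer & Outer constant & Result\\\hline
FBi-PG, $\gamma=1$ & $\log k/k$ & $1/k$ & $r$ & \cite[Thm.~3]{MST}\\
ABi-PG & $1/k^{2-2/p}$ & $1/k^{2}$ & $r^{p}$ & Thm.~\ref{T:Poly}\\
ABi-PG & $\log^{2+\nu}k/k^{2}$ & $1/k^{2}$ & superpolynomial & Thm.~\ref{T:Fast}\\\hline
Any & $1/k^{2}$ & no vanishing bound & arbitrary & Thm.~\ref{T:NoFast}\\
Best possible & $1/k^{a}$, $a<2$ & $1/k^{\min\{2,\,p(2-a)\}}$ & $r^{p}$ & Thm.~\ref{T:Exponents}\\\hline
\end{tabular}
\caption{Simultaneous rates under Assumption \ref{A}, with the growth of the outer constant in $r$.}\label{tab}
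\end{table}

\begin{remark}[Cost]
Computing $\hat x^{k}$ takes $2k+j_{k}$ proximal gradient steps and as many values of $\varphi$. For the thresholds used below, $j_{k}=O(\log k)$. As in FBi-PG, the proximal mapping involved is that of $g+\alpha\psi$. No horizon or target accuracy is needed. Choosing $\alpha$ by testing the inner residual is in the spirit of the discrepancy principle \cite{M66}.
\end{remark}

\section{Rate of Convergence Analysis of ABi-PG}\label{S:Rates}
We first prove bounds that hold for arbitrary thresholds. We then specialize them to two families of thresholds, and finally record two consequences for the iterates.

\subsection{The Basic Inequalities}
Define the energy
\[
E_{k}^{\alpha}(x,z):=A_{k}\big(\Phi(x)+\alpha\Omega(x)\big)+\frac{\beta}{2}\norm{z-x'}^{2}.
\]
Item (i) below is the classical FISTA estimate; compare \cite[Proposition 2]{MST}. Item (ii) describes a change of level.

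\begin{proposition}\label{P:Energy}
Let $\alpha\in[0,1]$, $k\ge 0$ and $x,z\in\real^{n}$, with $F_{\alpha}(x)<\infty$ if $k\ge 1$. Then
\begin{itemize}
\item[(i)] $E_{k+1}^{\alpha}\big(T_{k}^{\alpha}(x,z)\big)\le E_{k}^{\alpha}(x,z)$;
\item[(ii)] $E_{k}^{\alpha/2}\big(x,(z+x^{0})/2\big)\le\frac12E_{k}^{\alpha}(x,z)+\frac12\big(A_{k}\Phi(x)+r\big)$.
\end{itemize}
\end{proposition}
\begin{proof}
The gradient of $f+\alpha\sigma$ is $\beta$-Lipschitz. The proximal gradient inequality \cite[Lemma 2.6]{BT10} therefore gives, for all $u$,
\[
F_{\alpha}(x^{+})-F_{\alpha}(u)\le\frac{\beta}{2}\left(\norm{u-y}^{2}-\norm{u-x^{+}}^{2}\right).
\]
Take $u=(1-t_{k}^{-1})x+t_{k}^{-1}x'$. Then $u-y=(x'-z)/t_{k}$ and $u-x^{+}=(x'-z^{+})/t_{k}$. By convexity, $F_{\alpha}(u)-F_{\alpha}(x')\le(1-t_{k}^{-1})(F_{\alpha}(x)-F_{\alpha}(x'))$. Adding the two inequalities and multiplying by $t_{k}^{2}$ proves (i). In (ii), the function values on the two sides agree, and the remaining inequality is the convexity of $\norm{\cdot-x'}^{2}$.
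\end{proof}

Since $E_{0}^{\alpha}(x^{0},x^{0})=r$, the point $x$ produced by $k$ steps with a fixed $\alpha$ satisfies
\begin{equation}\label{plain}
A_{k}\big(\Phi(x)+\alpha\Omega(x)\big)\le r.
\end{equation}
This proves \eqref{fixed}. With $\alpha=0$ it gives $0\le A_{k+1}\Phi(u^{k+1})\le r$, so every trial in Step 2 satisfies
\begin{equation}\label{test}
s\le A_{k+1}\Phi(x^{+})\le s+r.
\end{equation}

The next result shows that the energy at level $j$ is controlled by the \emph{previous} threshold. A point that violates the current threshold must therefore have a negative outer gap once $\delta_{j}>2r$.

\begin{proposition}\label{P:Inv}
Whenever Step 2 is entered at iteration $k$ and level $j$, we have
\begin{equation}\label{inv}
E_{k}^{\alpha_{j}}(x^{k},z^{k})\le B_{j-1}+2r\qquad\text{and}\qquad A_{k}\Phi(x^{k})\le B_{j}+r.
\end{equation}
If the trial is rejected, then
\begin{equation}\label{level}
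\delta_{j}<2r+\alpha_{j}A_{k+1}\Delta,
\end{equation}
and the new $v$ and $\mu$ satisfy
\begin{equation}\label{reserve}
\mu\Phi(v)\le 4\kappa_{j}(B_{j}+r)\qquad\text{and}\qquad\alpha_{j}\mu\Omega(v)\le 8\kappa_{j}r-4B_{j}.
\end{equation}
In particular, every iteration ends after finitely many trials.
\end{proposition}
\begin{proof}
We prove \eqref{inv} by induction over the trials. It holds initially, because $A_{0}=0$ and the energy equals $r$. Suppose that it holds before some trial. By Proposition \ref{P:Energy}(i),
\begin{equation}\label{trial}
E_{k+1}^{\alpha_{j}}(x^{+},z^{+})\le B_{j-1}+2r.
\end{equation}
If the trial is accepted, then $s\le B_{j}$, so \eqref{test} and \eqref{trial} give \eqref{inv} for $(k+1,j)$. If it is rejected, then by Proposition \ref{P:Energy}(ii) the new energy is at most
\[
\tfrac12(B_{j-1}+2r)+\tfrac12(B_{j}+2r)\le B_{j}+2r.
\]
The point $x^{k}$ is unchanged and $B_{j}<B_{j+1}$. Hence \eqref{inv} holds for $(k,j+1)$.

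Now consider a rejected trial. By \eqref{test} and \eqref{trial},
\begin{equation}\label{neg}
\alpha_{j}A_{k+1}\Omega(v)\le B_{j-1}+2r-s.
\end{equation}
Since $s>B_{j}$ and $\Omega(v)\ge-\Delta$, this gives \eqref{level}. As $\delta_{j}\to\infty$, only finitely many $j$ satisfy \eqref{level} for a given $k$.

Finally, put $\lambda=B_{j}/s\in(0,1)$, so that $\mu=4\kappa_{j}\lambda A_{k+1}$. By \eqref{test}, $\lambda A_{k+1}\Phi(v)\le B_{j}+r$. By \eqref{neg},
\[
\alpha_{j}\lambda A_{k+1}\Omega(v)\le\lambda(B_{j-1}+2r)-B_{j}\le 2r-\delta_{j}.
\]
Multiplying both estimates by $4\kappa_{j}$ and using $\kappa_{j}\delta_{j}=B_{j}$ gives \eqref{reserve}.
\end{proof}

We can now bound both gaps at the reported point. Write $[t]_{+}=\max\{t,0\}$.

\begin{proposition}\label{P:Main}
Let $k\ge 1$. If $j_{k}=0$, then
\begin{equation}\label{zero}
A_{k}\Phi(\hat x^{k})\le r+\min\{B_{0},k^{2}\Delta\}\qquad\text{and}\qquad A_{k}\Omega(\hat x^{k})\le r.
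\end{equation}
If $j_{k}=j+1\ge 1$, then
\begin{equation}\label{main}
A_{k}\Phi(\hat x^{k})\le 5\kappa_{j}(B_{j+1}+r)\qquad\text{and}\qquad A_{k}\Omega(\hat x^{k})\le 2^{j+1}\kappa_{j}\,[6r-\delta_{j}]_{+},
\end{equation}
and moreover
\begin{equation}\label{alt}
\delta_{j}<4r\qquad\text{or}\qquad 2^{j}\delta_{j}<2k^{2}\Delta.
\end{equation}
\end{proposition}
\begin{proof}
If $j_{k}=0$, then $\hat x^{k}=x^{k}$ is the FISTA iterate for $\alpha=1$. So \eqref{zero} follows from \eqref{plain}, \eqref{inv} and \eqref{Ak}.

Let $j_{k}=j+1$. Then $v$ and $\mu$ were set by the rejection at level $j$. By \eqref{inv} at level $j+1$,
\[
A_{k}\Phi(x^{k})\le B_{j+1}+r\qquad\text{and}\qquad\alpha_{j}A_{k}\Omega(x^{k})\le 2B_{j}+4r.
\]
Adding \eqref{reserve} and using the convexity of $\Phi$ and $\Omega$, we obtain
\begin{align*}
(A_{k}+\mu)\Phi(\hat x^{k})&\le B_{j+1}+r+4\kappa_{j}(B_{j}+r)\le 5\kappa_{j}(B_{j+1}+r),\\
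\alpha_{j}(A_{k}+\mu)\Omega(\hat x^{k})&\le 4r+8\kappa_{j}r-2B_{j}\le 2\kappa_{j}(6r-\delta_{j}).
\end{align*}
Since $\mu\ge 0$, this proves \eqref{main}. The rejection at level $j$ took place in one of the iterations $0,\ldots,k-1$. Hence \eqref{level} gives $\delta_{j}<2r+2^{-j}k^{2}\Delta$, which implies \eqref{alt}.
\end{proof}

\subsection{Simultaneous Rates of ABi-PG}
We begin with geometric thresholds. For $p>1$ and $\theta>0$, define
\begin{equation}\label{IO}
\mathcal I_{k}(r,\Delta):=\frac{r}{k^{2}}+\min\Big\{\Delta,\Big(\frac{\theta}{k^{2}}\Big)^{1-1/p}\Delta^{1/p}\Big\},
\qquad
\mathcal O_{k}(r):=\frac{r}{k^{2}}\Big(1+\Big(\frac{r}{\theta}\Big)^{p-1}\Big).
\end{equation}
Proposition \ref{P:Pareto} will show that neither expression can be improved by more than a constant factor while the other is kept.

\begin{theorem}[Simultaneous rates with polynomial constants]\label{T:Poly}
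Let $q=2^{1/(p-1)}$, $\kappa=q/(q-1)$ and $B_{j}=\theta q^{j}$ for $j\ge0$. Then, for all $k\ge 1$,
\[
\Phi(\hat x^{k})\le 100q\kappa^{2}\,\mathcal I_{k}(r,\Delta)\qquad\text{and}\qquad\Omega(\hat x^{k})\le 8(6\kappa)^{p}\,\mathcal O_{k}(r).
\]
In addition, $j_{k}\le 1+(p-1)\log_{2}\big(1+4\kappa(r+k^{2}\Delta)/\theta\big)$.
\end{theorem}
\begin{proof}
Put $\Gamma=\min\{k^{2}\Delta,\theta^{1-1/p}(k^{2}\Delta)^{1/p}\}$, so that $k^{2}\mathcal I_{k}=r+\Gamma$. Since $\min\{\theta,k^{2}\Delta\}\le\Gamma$, the case $j_{k}=0$ follows from \eqref{zero} and \eqref{Ak}.

Let $j_{k}=j+1$. We have $\kappa_{j}\le\kappa$ and $2^{j}=(B_{j}/\theta)^{p-1}$. By \eqref{alt}, either $B_{j}<4\kappa r$ or $2^{j}B_{j}<2\kappa k^{2}\Delta$. In the second case, both $B_{j}<2\kappa k^{2}\Delta$ and $B_{j}^{p}<2\kappa\theta^{p-1}k^{2}\Delta$ hold, and so $B_{j}\le 2\kappa\Gamma$. In either case $B_{j}\le 4\kappa(r+\Gamma)$. This gives the bound on $j_{k}$, and by \eqref{main},
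\[
A_{k}\Phi(\hat x^{k})\le 5\kappa(qB_{j}+r)\le 25q\kappa^{2}(r+\Gamma).
\]
If $\delta_{j}\ge 6r$, then $\Omega(\hat x^{k})\le 0$. Otherwise $B_{j}<6\kappa r$, and \eqref{main} gives
\[
A_{k}\Omega(\hat x^{k})\le 12\kappa r\,2^{j}\le 2(6\kappa)^{p}\,r\,(r/\theta)^{p-1}.
\]
It remains to divide by $A_{k}\ge k^{2}/4$.
\end{proof}

Thresholds of polynomial growth accelerate both levels.

\begin{theorem}[Fast simultaneous rates]\label{T:Fast}
Let $\nu,\theta>0$ and $B_{j}=\theta(j+1)^{1+\nu}$. Put $\rho=(6r/\theta)^{1/\nu}$ and $L_{k}=\max\{1,\rho,\log_{2}(1+4k^{2}\Delta/\theta)\}$. Then, for all $k\ge 1$, we have $j_{k}\le L_{k}$ and
\[
\Phi(\hat x^{k})\le\frac{20L_{k}\big(\theta(L_{k}+1)^{1+\nu}+r\big)}{k^{2}},
\qquad
\Omega(\hat x^{k})\le\frac{4r\,(1+6\rho\,2^{\rho})}{k^{2}}.
\]
In particular, $\Phi(\hat x^{k})=O(\log^{2+\nu}k/k^{2})$ and $\Omega(\hat x^{k})\le O(1/k^{2})$.
\end{theorem}
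\begin{proof}
The case $j_{k}=0$ again follows from \eqref{zero}. Let $j_{k}=j+1$. Since $j^{1+\nu}\le j(j+1)^{\nu}$, we have $\delta_{j}\ge\theta(j+1)^{\nu}$ and $\kappa_{j}\le j+1$. By \eqref{alt}, either $j+1<\rho$ or $2^{j+1}<4k^{2}\Delta/\theta$. Hence $j+1\le L_{k}$, and the inner bound follows from \eqref{main}. If $\delta_{j}\ge 6r$, then $\Omega(\hat x^{k})\le 0$. Otherwise $j+1<\rho$, and \eqref{main} gives $A_{k}\Omega(\hat x^{k})\le 6r\rho\,2^{\rho}$.
\end{proof}

\begin{remark}
The outer constant in Theorem \ref{T:Fast} grows faster than every power of $r$. By Theorem \ref{T:Exponents}, this is so for every method with these rates. If an upper bound on $r$ happens to be known, one can take $\theta\ge 6r$, and the proof then gives $\Omega(\hat x^{k})\le 4r/k^{2}$.
\end{remark}

\subsection{Exact Regularization and Convergence of the Iterates}
The regularization is called \emph{exact} if $x'$ minimizes $\varphi+\bar\alpha\omega$ for some $\bar\alpha>0$; see \cite{FT08}. ABi-PG benefits from this property without being given $\bar\alpha$.

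\begin{proposition}\label{P:Exact}
Let the thresholds be as in Theorem \ref{T:Poly} or Theorem \ref{T:Fast}.
\begin{itemize}
\item[(i)] If the regularization is exact, then only finitely many trials are rejected, and both gaps are at most $O(1/k^{2})$, with a constant that also depends on $\bar\alpha$.
\item[(ii)] If $X'$ is bounded, then $\operatorname{dist}(\hat x^{k},X')\to 0$ and $\omega(\hat x^{k})\to\omega(x')$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) Exactness means that $\Omega\ge-\Phi/\bar\alpha$. Consider a rejection at a level with $\alpha_{j}<\bar\alpha$. By \eqref{test} and \eqref{trial}, $(1-\alpha_{j}/\bar\alpha)B_{j}\le B_{j-1}+2r$. Equivalently, $\delta_{j}(1-2^{-j}\kappa_{j}/\bar\alpha)\le 2r$. This fails for large $j$, since $\delta_{j}\to\infty$ and $2^{-j}\kappa_{j}\to 0$. So $j_{k}$ is bounded, and Proposition \ref{P:Main} gives the rates.

(ii) The function $\max\{\Phi,\Omega\}$ is closed, convex and nonnegative, and its zero set is $X'$. Hence all its level sets are bounded \cite[Corollary 8.7.1]{R70}. It tends to zero along $\hat x^{k}$. So the sequence is bounded and its cluster points lie in $X'$. Lower semicontinuity of $\omega$ then gives $\liminf_{k}\Omega(\hat x^{k})\ge 0$.
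\end{proof}

\section{Optimality Analysis}\label{S:Opt}
Multiplying $\omega$ by a positive constant does not change the solutions of \eqref{OP}. In this section we therefore normalize $\beta_{f}=\beta_{\sigma}=\beta/2$. Let $\mathcal P(r,\Delta)$ be the class of problems, in any dimension, that satisfy Assumption \ref{A} and whose parameters \eqref{param} are at most $r$ and $\Delta$.
\medskip

A \emph{first-order method} is given $n$, $x^{0}$, $\beta$ and complete knowledge of $g$ and $\psi$. An \emph{oracle call} returns the values and gradients of $f$ and $\sigma$ at one point. The query points, and the output $x^{k}$ after at most $k$ calls, are arbitrary measurable functions of the previous answers and of a random seed. No linear span condition is imposed, and in the lower bounds the method may know $k$ in advance. For randomized methods, bounds such as \eqref{target} refer to $\E\,\Phi(x^{k})$ and $\E[\Omega(x^{k})]_{+}$.

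\subsection{A Lower Bound Coupling the Two Levels}
The hard inner problem is a homogeneous linear system in $n$ unknowns, with either $n$ or $n-1$ random equations. With $n$ equations the origin is its only solution, and the method should stay there. With $n-1$ equations there is a line of solutions, and the outer objective asks the method to travel along it. The method cannot tell the two cases apart.
\medskip

Let $G$ have $n$ columns and independent standard normal entries. We write $\PP_{n}$ and $\PP_{n-1}$ for probabilities when $G$ has $n$ and $n-1$ rows, respectively. The first lemma rests on the Wishart decomposition of Braverman, Hazan, Simchowitz and Woodworth \cite{BHSW20}, and a closely related rank test is analyzed in \cite{SW23}. Appendix B proves the form that we need.

\begin{lemma}\label{L:Wishart}
Let $n\ge k+2$. Suppose that a randomized procedure computes at most $k$ adaptively chosen products of $G^{T}G$ with vectors, and then answers yes or no. Then
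\[
\left|\PP_{n}(\text{yes})-\PP_{n-1}(\text{yes})\right|\le\sqrt{k/(n-k)}.
\]
\end{lemma}

Call an $n\times n$ matrix $G$ \emph{good} if $\norm{G}\le 3\sqrt n$ and $\norm{Gy}\ge|y_{1}|/10$ for all $y$. Call an $(n-1)\times n$ matrix $G$ \emph{good} if $\norm{G}\le 3\sqrt n$ and $\ker G$ contains a vector $y$ with $y_{1}=1$ and $\norm{y}^{2}\le 200n$.

\begin{lemma}\label{L:Good}
If $n\ge 26$, then $\PP_{n}(G\text{ is good})\ge 0.91$ and $\PP_{n-1}(G\text{ is good})\ge 0.84$.
\end{lemma}
\begin{proof}
An $m\times n$ standard normal matrix satisfies $\PP(\norm{G}>\sqrt m+\sqrt n+t)\le e^{-t^{2}/2}$ \cite[Theorem II.13]{DS01}. So the norm condition fails with probability at most $e^{-13}$. Also, a standard normal variable lies in $[-0.1,0.1]$ with probability less than $0.08$.

In the square case, $\norm{Gy}$ is at least $|y_{1}|$ times the distance from the first column to the span of the others. This distance is distributed as the absolute value of a standard normal variable, which proves the first claim.

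In the other case, rotational invariance shows that $\ker G$ is distributed as the line spanned by a standard normal vector $\xi\in\real^{n}$. By Chebyshev's inequality, $\PP(\norm{\xi}^{2}>2n)\le 2/n$. If $\norm{\xi}^{2}\le 2n$ and $|\xi_{1}|>0.1$, then $y=\xi/\xi_{1}$ is as required. Finally, $e^{-13}+0.08+2/26<0.16$.
\end{proof}

We fix $c_{0}:=10^{-10}$; no attempt is made to optimize this constant.

\begin{theorem}[Coupled lower bound]\label{T:Lower}
For every first-order method, every $k\ge 1$ and all $r,\Delta>0$, at least one of the following holds.
\begin{itemize}
\item[(a)] On some problem in $\mathcal P(0,\Delta)$, we have $\E\,\Phi(x^{k})\ge c_{0}r/k^{2}$.
\item[(b)] On some problem in $\mathcal P(r,0)$, we have $\E\,\Omega(x^{k})\ge\Delta/16$.
\end{itemize}
The problem has dimension $26k$, and both objectives are least squares functions. If $r\ge 450\Delta$, it can be taken with $g=\psi=0$.
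\end{theorem}
\begin{proof}
Let $n=26k$ and $x^{0}=0$. Define $R$ by $r=\beta R^{2}/2$, and put $\ell=R/15$ and $D=\operatorname{diag}(n^{-1/2},1,\ldots,1)$. Consider
\[
\varphi(x)=f(x)=\frac{\beta}{36n}\norm{GDx}^{2}\qquad\text{and}\qquad\omega(x)=\Delta\Big(1-\frac{x_{1}}{\ell}\Big)^{2}.
\]
If $G$ is good, then $\nabla f$ is $(\beta/2)$-Lipschitz. The gradient of $\omega$ has Lipschitz constant $450\Delta/R^{2}$. We treat $\omega$ as $\sigma$ if $r\ge 450\Delta$, and as $\psi$ otherwise.

Suppose that $G$ is good and has $n$ rows. Every inner solution has first coordinate zero, so $\omega=\Delta$ on $X^{*}$ and $0\in X'$. Thus the problem lies in $\mathcal P(0,\Delta)$. Moreover,
\begin{equation}\label{casea}
x_{1}\ge\frac{\ell}{2}\quad\Longrightarrow\quad\Phi(x)\ge\frac{\beta}{36n}\cdot\frac{\ell^{2}}{400n}=\frac{r}{7200\cdot 225\cdot 26^{2}\,k^{2}}\ge\frac{4c_{0}r}{k^{2}}.
\end{equation}

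Suppose that $G$ is good and has $n-1$ rows, and let $y$ be the kernel vector from the definition. The point $\bar x=\ell n^{-1/2}D^{-1}y$ has $\bar x_{1}=\ell$ and $\norm{\bar x}^{2}\le 201\ell^{2}\le R^{2}$. Also $\varphi(\bar x)=\omega(\bar x)=0$. Thus the problem lies in $\mathcal P(r,0)$ and $\Omega=\omega\ge 0$. Moreover,
\begin{equation}\label{caseb}
x_{1}<\frac{\ell}{2}\quad\Longrightarrow\quad\Omega(x)\ge\frac{\Delta}{4}.
\end{equation}

The function $\omega$ does not depend on $G$, and an oracle call at $x$ can be answered from the single product $G^{T}G(Dx)$. Run the method for every $G$, extending it arbitrarily where it is undefined. By Lemma \ref{L:Wishart}, the probabilities of the event $\{x^{k}_{1}\ge\ell/2\}$ under $\PP_{n}$ and $\PP_{n-1}$ differ by at most $1/5$. By Lemma \ref{L:Good},
\[
\PP_{n}\big(G\text{ good},\ x_{1}^{k}\ge\ell/2\big)+\PP_{n-1}\big(G\text{ good},\ x_{1}^{k}<\ell/2\big)\ge 1-0.2-0.09-0.16>\tfrac12.
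\]
One of the two terms exceeds $1/4$. By Fubini's theorem, there is then a fixed good matrix for which the corresponding event has probability at least $1/4$ over the seed. Now \eqref{casea} gives (a), or \eqref{caseb} gives (b).
\end{proof}

The same two lemmas give the known single-level lower bound in our oracle model, by the argument of \cite{BHSW20}.

\begin{lemma}\label{L:Single}
For every first-order method, $k\ge 1$ and $r>0$, there is a problem in $\mathcal P(r,0)$ with $\E\,\Phi(x^{k})\ge c_{0}r/k^{2}$, and there is one with $\E\,\Omega(x^{k})\ge c_{0}r/k^{2}$.
\end{lemma}
\begin{proof}
Let $n=26(k+1)$, $r=\beta R^{2}/2$ and $\ell^{2}=R^{2}/(200n)$. On $\real^{n-1}$, put $x^{0}=0$ and $h(x)=\frac{\beta}{36n}\norm{G(\ell,x)}^{2}$. Take $(\varphi,\omega)=(h,0)$ for the first claim and $(\varphi,\omega)=(0,h)$ for the second.

The event $\{h(x^{k})\ge\beta\ell^{2}/(3600n)\}$ can be decided with $k+1$ products, and it holds whenever $G$ is square and good. By Lemmas \ref{L:Wishart} and \ref{L:Good}, with $\PP_{n-1}$-probability at least $0.91-0.2-0.16>1/2$, the event holds and $G$ is good. For a good matrix with $n-1$ rows, $h$ vanishes at a point of norm at most $R$. So the problem lies in $\mathcal P(r,0)$, and the relevant gap equals $h(x^{k})$. Finally, $\beta\ell^{2}/(3600n)=r/(600n)^{2}\ge 2c_{0}r/k^{2}$, because $n\le 52k$. Fubini's theorem completes the proof.
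\end{proof}

\subsection{The Attainable Rates}
We first settle the question about the fast inner rate. The hypothesis of the next theorem is the type of bound proved for FBi-PG with $\gamma>2$ in \cite[Theorem 1]{MST}.

\begin{theorem}[A fast inner rate excludes every outer rate]\label{T:NoFast}
Suppose that a first-order method satisfies $\E\,\Phi(x^{k})\le K(r,\Delta)/k^{2}$ on $\mathcal P(r,\Delta)$ for all $k$, $r$ and $\Delta$, where $K$ is any finite-valued function. Then there is $r_{0}>0$ such that, for every $k\ge 1$, some problem in $\mathcal P(r_{0},0)$ with $g=\psi=0$ has $\E\,\Omega(x^{k})\ge 1/16$.
\end{theorem}
\begin{proof}
Apply Theorem \ref{T:Lower} with $\Delta=1$ and $r=r_{0}:=450+K(0,1)/c_{0}$. Alternative (a) contradicts the hypothesis, so (b) holds.
\end{proof}

We now prove the main result.

\begin{theorem}[The attainable exponents]\label{T:Exponents}
Let $a,b>0$ and $p\ge 1$. There exist a first-order method and a constant $C$ such that \eqref{target} holds for all problems and all $k\ge 1$ if and only if $b\le 2$ and $a+b/p\le 2$.

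The conditions remain necessary if $C(1+r+\Delta)$ in the inner bound is replaced by any finite nondecreasing function $K(r,\Delta)$. When they hold, the method can be taken deterministic and independent of $k$, using only proximal gradient steps and values of $\varphi$.
\end{theorem}
\begin{proof}
\emph{Necessity.} Lemma \ref{L:Single} with $r=1$ gives $b\le 2$. Next apply Theorem \ref{T:Lower} with $\Delta=1$ and $r=r_{k}:=450+K(0,1)k^{2-a}/c_{0}$. Alternative (a) contradicts the inner bound. Therefore
\[
C(1+r_{k})^{p}\,k^{-b}\ge 1/16\qquad\text{for all }k\ge 1.
\]
Since $b>0$, this forces $a<2$ and $b\le p(2-a)$.
\medskip

\emph{Sufficiency.} Write $S=1+r+\Delta$. In this part, implicit constants depend only on $a$ and $p$. For each $N\ge 1$ we construct a routine that makes at most $9N$ calls and returns a point with
\begin{equation}\label{routine}
\Phi\le O(SN^{-a})\qquad\text{and}\qquad\Omega\le O(S^{p}N^{-b}).
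\end{equation}
This is enough. Indeed, begin with one FISTA step with $\alpha=1$, for which both gaps are at most $S$. Then run the routines for $N=1,2,4,\ldots$ and always report the last completed output. Apart from a fixed number of initial values of $k$, this output belongs to an $N$ that is at least a fixed fraction of $k$.

If $p=1$, run $N$ steps of FISTA with $\alpha=N^{-a}$. Then \eqref{routine} follows from \eqref{fixed2} and $b\le 2-a$.

If $p>1$, run $N$ iterations of ABi-PG with the thresholds of Theorem \ref{T:Poly} and $\theta=N^{2-ap/(p-1)}$. Abort if a trial is rejected at level $N$. This takes at most $4N+2(N+1)\le 8N$ calls. If the run is completed, then Theorem \ref{T:Poly} gives \eqref{routine}, because
\[
\mathcal I_{N}\le rN^{-2}+\Delta^{1/p}N^{-a}\qquad\text{and}\qquad\mathcal O_{N}=rN^{-2}+r^{p}N^{-p(2-a)}.
\]
If the run is aborted, then \eqref{level} gives $\theta q^{N}/\kappa\le\delta_{N}<2N^{2}S$. Hence
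\[
S^{p-1}>(2\kappa)^{1-p}\,2^{N}N^{-ap}\ge cN^{2}
\]
for some $c=c(a,p)>0$. In this case, run $N$ steps of FISTA with $\alpha=N^{-2}$. By \eqref{fixed2}, the result has $\Phi\le 4SN^{-2}$ and $\Omega\le 4S\le 4c^{-1}S^{p}N^{-2}$. So \eqref{routine} holds again.
\end{proof}

\subsection{Bounds of Arbitrary Form}
Finally, we drop the restriction to powers of $k$ and $r$.

\begin{definition}
A \emph{guarantee} is a pair of functions $\RI,\RO:[0,\infty)^{2}\to[0,\infty]$ that are nondecreasing in each variable. It is \emph{attainable with $k$ calls} if a single first-order method satisfies $\E\,\Phi(x^{k})\le\RI(r,\Delta)$ and $\E[\Omega(x^{k})]_{+}\le\RO(r,\Delta)$ on $\mathcal P(r,\Delta)$, for all $r$ and $\Delta$. It is \emph{$(\varepsilon,c)$-consistent} if, for all $r,\Delta>0$,
\begin{gather}
\RI(r,0)\ge\varepsilon r\quad\text{and}\quad\RO(r,0)\ge\varepsilon r,\label{C1}\\
\RI(0,\Delta)\ge\varepsilon r\quad\text{or}\quad\RO(r,0)\ge c\Delta.\label{C2}
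\end{gather}
\end{definition}

Condition \eqref{C1} expresses the two single-level lower bounds, and \eqref{C2} expresses Theorem \ref{T:Lower}. Up to a logarithmic factor in the number of calls, there is no other obstruction.

\begin{theorem}[All attainable guarantees]\label{T:All}
Let $k$, $N$ and $J$ be positive integers.
\begin{itemize}
\item[(i)] A guarantee that is attainable with $k$ calls is $(c_{0}/k^{2},1/16)$-consistent.
\item[(ii)] If $(\RI,\RO)$ is $(28/N^{2},4)$-consistent, then $(\RI+2^{-J}\Delta,\RO)$ is attainable by a deterministic method with $(J+1)(N+1)$ calls.
\end{itemize}
\end{theorem}
Item (i) restates Lemma \ref{L:Single} and Theorem \ref{T:Lower}. Item (ii) is proved in Appendix A. The case of a known bound $r\le r_{\max}$ is included: take $\RI=\varepsilon\max\{r,r_{\max}\}$, and let $\RO$ equal $\varepsilon r$ for $r\le r_{\max}$ and $\infty$ otherwise.
\medskip

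Item (i) also shows that the bounds of Theorem \ref{T:Poly} are sharp in $k$, $r$ and $\Delta$ at once.

\begin{proposition}\label{P:Pareto}
For every $p>1$ and $C>0$ there is $c>0$ such that the following holds for all $k\ge1$ and $\theta>0$. Let $(\RI,\RO)$ be attainable with $k$ calls. If $\RI\le C\mathcal I_{k}$ everywhere, then $\RO\ge c\,\mathcal O_{k}$ everywhere. If $\RO\le C\mathcal O_{k}$ everywhere, then $\RI\ge c\,\mathcal I_{k}$ everywhere.
\end{proposition}
\begin{proof}
By monotonicity, it suffices to treat each summand in \eqref{IO} separately. The summand $r/k^{2}$ is covered by \eqref{C1}. Fix $\lambda\in(0,1)$ with $C\lambda^{1/p}<c_{0}$ and $2C\lambda<1/16$.

For the first claim, let $r>0$ and put $\Delta=\lambda rk^{-2}(r/\theta)^{p-1}$. Then $\mathcal I_{k}(0,\Delta)\le\lambda^{1/p}r/k^{2}$, so the first alternative in \eqref{C2} fails. Hence $\RO(r,0)\ge\Delta/16$.

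For the second claim, let $\Delta>0$ and put $r=\lambda k^{2}\mathcal I_{k}(0,\Delta)$. Then $\mathcal O_{k}(r)\le(\lambda+\lambda^{p})\Delta$, so the second alternative fails. Hence $\RI(0,\Delta)\ge c_{0}\lambda\,\mathcal I_{k}(0,\Delta)$.
\end{proof}

\appendix
\section*{Appendix A: A Generic Method for a Consistent Guarantee}
We prove Theorem \ref{T:All}(ii). The method runs FISTA on a grid of fixed regularization parameters. It then selects a convex combination of the results by a rule of the type introduced by Lepski \cite{L90}.
\medskip

Put $A=A_{N}\ge N^{2}/4$. Consistency gives, for all $\tau,\Delta>0$,
\begin{equation}\label{cons}\tag{A.1}
\min\{\RI(A\tau,0),\RO(A\tau,0)\}\ge 7\tau,\qquad\text{and}\qquad
\RO(A\tau,0)<4\Delta\ \Longrightarrow\ \RI(0,\Delta)\ge 7\tau.
\end{equation}
Now let $r$ and $\Delta$ be the parameters of the given problem, and put $\bar r=r/A$. For $j=0,\ldots,J$, let $y^{j}$ be the result of $N$ FISTA steps with $\alpha=2^{-j}$, and evaluate both objectives at $y^{j}$. This uses $(J+1)(N+1)$ calls, and no further calls are made. By \eqref{plain},
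\[
\Phi(y^{j})+2^{-j}\Omega(y^{j})\le\bar r.
\]
Set $d_{j}=\varphi(y^{j})-\varphi(y^{J})$, so that $d_{j}\le\Phi(y^{j})$ and $d_{J}=0$.
\medskip

\noindent\emph{Candidates.} For $\tau\ge 0$, let $j$ be the smallest index with $d_{j}\le 3\tau$. If $j=0$, put $x(\tau)=y^{0}$. Otherwise put
\[
x(\tau)=\frac{y^{j}+\lambda y^{j-1}}{1+\lambda},\qquad\lambda=\frac{3\tau}{d_{j-1}}\in[0,1).
\]
Let $\bar\omega(\tau)$ be the same convex combination of the values of $\omega$, so that $\bar\omega(\tau)\ge\omega(x(\tau))$. By convexity,
\begin{equation}\label{candI}\tag{A.2}
\Phi(x(\tau))\le 6\tau+\Phi(y^{J})\le 6\tau+\bar r+2^{-J}\Delta.
\end{equation}
If $j=0$, then $\Omega(y^{0})\le\bar r$. If $j\ge 1$, then
\[
2^{-(j-1)}\big(\Omega(y^{j})+\lambda\Omega(y^{j-1})\big)\le 2\bar r+\lambda(\bar r-d_{j-1})\le 3(\bar r-\tau).
\]
In both cases,
\begin{equation}\label{candO}\tag{A.3}
\bar\omega(\tau)\le\omega(x')+\bar r\qquad\text{whenever }\tau\ge\bar r.
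\end{equation}

\noindent\emph{Selection.} Call $\tau\ge 0$ admissible if
\[
\bar\omega(\tau)\le\bar\omega(\tau')+\tfrac12\RO(A\tau',0)\qquad\text{for all }\tau'>\tau.
\]
The function $\bar\omega$ is constant for large $\tau$, so admissible values exist. It is also right-continuous, so there is a smallest admissible value $\hat\tau$. The method returns $x(\hat\tau)$.
\medskip

\noindent\emph{Outer bound.} If $\hat\tau\ge\bar r$, apply \eqref{candO}. Otherwise, use admissibility with $\tau'=\bar r$ and then apply \eqref{candO}. In both cases, by \eqref{cons},
\[
\Omega(x(\hat\tau))\le\bar r+\tfrac12\RO(r,0)\le\RO(r,\Delta).
\]

\noindent\emph{Inner bound.} Suppose that $\bar r<\tau<\hat\tau$. Since $\tau$ is not admissible, \eqref{candO} yields some $\tau'>\tau$ with
\[
\tfrac12\RO(A\tau',0)<\bar\omega(\tau)-\bar\omega(\tau')\le\Delta+\bar r.
\]
By \eqref{cons}, $\bar r\le\frac14\RO(A\tau',0)$, and therefore $\RO(A\tau',0)<4\Delta$. Using \eqref{cons} again gives $\RI(0,\Delta)\ge 7\tau$. We also have $\RI(r,0)\ge 7\bar r$. It follows that $7\max\{\hat\tau,\bar r\}\le\RI(r,\Delta)$. Now \eqref{candI} gives $\Phi(x(\hat\tau))\le\RI(r,\Delta)+2^{-J}\Delta$. \qed

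\section*{Appendix B: Proof of Lemma \ref{L:Wishart}}
By conditioning on the seed, we may assume that the procedure is deterministic. Let $P$ and $Q$ be the laws of its answer under $\PP_{n}$ and $\PP_{n-1}$. By Pinsker's inequality, it suffices to prove
\[
\mathrm{KL}(P\,\|\,Q)\le\frac{2k}{n-k}\qquad\text{for all }n\ge k+2.
\]
We use induction on $k$. The case $k=0$ is trivial.
\medskip

Let $k\ge 1$. The first query is a fixed vector. By rotational invariance and scaling, we may take it to be the first coordinate vector. Let $m\in\{n,n-1\}$ be the number of rows, and write $G=[G_{1},G_{2}]$, where $G_{1}$ is the first column. Define
\[
\zeta=\norm{G_{1}}^{2},\qquad\eta=\zeta^{-1/2}G_{2}^{T}G_{1},\qquad M=G_{2}^{T}\big(I-\zeta^{-1}G_{1}G_{1}^{T}\big)G_{2}.
\]
Then
\[
G^{T}G=\begin{pmatrix}\zeta&\sqrt\zeta\,\eta^{T}\\ \sqrt\zeta\,\eta&\eta\eta^{T}+M\end{pmatrix}.
\]
Condition on $G_{1}$, and split the columns of $G_{2}$ into their components along $G_{1}$ and orthogonal to it. This shows that $\zeta$, $\eta$ and $M$ are independent. The variable $\zeta$ has law $\chi^{2}_{m}$, the vector $\eta$ is standard normal in $\real^{n-1}$, and $M$ is distributed as $H^{T}H$ for a standard normal $(m-1)\times(n-1)$ matrix $H$.
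\medskip

The first product reveals exactly $(\zeta,\eta)$. Given this pair, each later product can be computed from one product with $M$. So the rest of the procedure is a procedure of the same kind, with $(k-1,n-1)$ in place of $(k,n)$. The data processing inequality, the chain rule and the induction hypothesis give
\begin{equation}\label{chain}\tag{B.1}
\mathrm{KL}(P\,\|\,Q)\le\mathrm{KL}\big(\chi_{n}^{2}\,\|\,\chi_{n-1}^{2}\big)+\frac{2(k-1)}{n-k}.
\end{equation}
Let $Z\sim\chi^{2}_{n-1}$. The density of $\chi_{n}^{2}$ with respect to $\chi_{n-1}^{2}$ is $t\mapsto\sqrt t/\E\sqrt Z$. H\"older's inequality gives $(\E Z)^{3}\le(\E\sqrt Z)^{2}\,\E Z^{2}$. Together with Jensen's inequality, this yields
\[
\mathrm{KL}\big(\chi_{n}^{2}\,\|\,\chi_{n-1}^{2}\big)\le\log\frac{\E Z}{(\E\sqrt Z)^{2}}\le\log\frac{\E Z^{2}}{(\E Z)^{2}}=\log\Big(1+\frac{2}{n-1}\Big)\le\frac{2}{n-k}.
\]
Substituting into \eqref{chain} completes the induction. \qed

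\end{document}
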